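# Parametric Resonance and the Sharp Collapse Threshold for Attractive Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that parametric resonance occurs in the three-dimensional Gross-Pitaevskii equation with a periodically modulated spherical trap, and that for attractive interactions it produces collapse from arbitrarily small initial data. This holds in every instability zone of Hill's equation, however weak the modulation. The collapse threshold decays exponentially in time, and we determine its rate and its constant. In the scale-critical norm, collapsing states are dense among all spherically symmetric states. The proofs use a moment method, with no assumption on the shape of the wavefunction.

## I. INTRODUCTION

A trapped Bose-Einstein condensate with attractive interactions survives only below a critical number of atoms [1]. Above that number it collapses, as experiments have shown directly [2]. At zero temperature both regimes are described by the Gross-Pitaevskii (GP) equation. In a static trap, energy conservation protects every sufficiently small state from collapse for all time.

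A periodically modulated trap does not conserve energy. In two dimensions (2d) the moment equations close, and the width of the cloud resonates exactly when an associated Hill equation does [3,4]. In three dimensions (3d) they do not close. Variational models and simulations indicate that the resonances survive [4,5]. Approximate models have also been used to study attractive condensates with a modulated scattering length [6] or a randomly fluctuating trap [7].

Kevrekidis, Bishop and Rasmussen [8] argued for 3d resonances by means of a virial inequality, a fixed-shape ansatz and simulations. That argument is not a proof, in part because it treats the Hamiltonian as conserved. For attractive interactions they gave negative energy as a sufficient condition for collapse. They left open how a resonance might destabilize the condensate.

Several rigorous results are close to ours. Carles [9] developed the Cauchy theory for time-dependent harmonic traps and constructed blow-up solutions for the mass-critical power. He also described repeated nonlinear focusing in a static trap [10]. Without a trap, the 3d soliton sets the threshold for collapse [11]. Duyckaerts and Roudenko [12] showed that a soliton multiplied by a quadratic phase collapses in one time direction and scatters in the other. We know of no theorem on collapse caused by parametric resonance in 3d.

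Our question is how small a condensate a resonant drive can bring to collapse in a given time. We first prove that the width grows at the Floquet rate up to an explicit threshold. We then show that this threshold is sharp, by joining the solution of Ref. [12] to arbitrarily small initial data across an unbounded number of nonlinear foci. Finally we show that an exponentially small perturbation suffices to collapse any spherically symmetric state, whatever its number of atoms.

## II. MOMENT METHODS

### A. Model and results

After a rescaling of lengths, the attractive model of Ref. [8] reads

$$
iu_t=Hu-|u|^2u,\qquad H=-\tfrac12\nabla^2+\tfrac12\lambda(t)r^2,\qquad x\in\mathbb R^3. \tag{1}
$$

We take $\lambda$ positive, periodic and $C^1$. No symmetry of $u$ is assumed unless stated. We write $\|\cdot\|$ for the $L^2$ norm and work in the energy space $\Sigma$, with $\|u\|_\Sigma^2=\|\nabla u\|^2+\|xu\|^2$.

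We use the standard local theory (Ref. [9], Sec. 2). Each $u_0\in\Sigma$ generates a unique maximal solution, which depends continuously on $u_0$ and conserves $M=\|u\|^2$. This quantity is proportional to the number of atoms. The solution is global unless $\|\nabla u\|\to\infty$ at a finite time, which we call collapse.

We measure initial states by

$$
E=\|u_0\|_\Sigma^2,\qquad \mathcal N=\sqrt{ME},\qquad \|u_0\|_*^2=\langle u_0,(-\nabla^2+r^2)^{1/2}u_0\rangle\le\mathcal N .
$$

The last norm is the trapped version of the scale-invariant norm $\dot H^{1/2}$. Let $Q$ be the positive radial $H^1$ solution of $-\nabla^2Q+Q=2Q^3$, and put $m=\|Q\|^2$.

We assume that Hill's equation

$$
\ddot f+\lambda(t)f=0 \tag{2}
$$

is unstable, with Floquet exponent $\mu>0$. For example, $\lambda=\lambda_0^2(1+\epsilon\cos 2\lambda_0t)$ gives $\mu\simeq\epsilon\lambda_0/4$ for small $\epsilon>0$.

Let $p$ be the decaying solution with $p(0)^2+\dot p(0)^2=1$. Let $q$ be the solution with $q(0)=-\dot p(0)$ and $\dot q(0)=p(0)$. Then $p\dot q-q\dot p=1$ and $|q|+|\dot q|\asymp e^{\mu t}$. Here $\asymp$ denotes two-sided bounds by positive constants.

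Since $\lambda>0$, the extrema $s_j$ and zeros $t_j$ of $q$ interlace, $s_j<t_j<s_{j+1}$, with spacings bounded above and below. We label them so that $s_0\le0<s_1$ and call $[s_j,s_{j+1}]$ the $j$th cycle. Put

$$
R_j=|\dot q(t_j)|\asymp e^{\mu t_j},\qquad \Gamma_k=\max_{0\le j\le k}R_j .
$$

Floquet theory and the concavity of $|q|$ between zeros give, on the $j$th cycle,

$$
|\dot q|\le R_j,\qquad |q|\asymp R_j|t-t_j|,\qquad |p|+|\dot p|\le C/R_j. \tag{3}
$$

Also $R_i/R_j\le Ce^{-c(j-i)}$ for $i\le j$.

For a solution $f$ of Eq. (2), set $J_f=-if\nabla-\dot f x$. Let $\mathcal C_k$ be the set of initial states that collapse by time $s_{k+1}$.

**Theorem 1 (resonance).** *Let $0<\eta<1$ and $k\ge k_0(\eta,\lambda)$. If $\mathcal N\,\Gamma_k\le(1-\eta)m$, then $u_0\notin\mathcal C_k$, and for $0\le t\le s_{k+1}$*

$$
\Big|\,\|xu(t)\|^2-q(t)^2\|J_p(0)u_0\|^2\Big|\le C(\eta,\lambda)\,E\,\big(1+\mathcal Ne^{2\mu t}\big). \tag{4}
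$$

The uncertainty principle gives $\|J_p(0)u_0\|^2\ge9M^2/4E$. Hence every state with small $M$ and bounded $E/M$ has its width amplified at the rate $\mu$, by a total factor of order $1/M$.

**Theorem 2 (sharp threshold).** *We have*

$$
\lim_{k\to\infty}\ \Gamma_k\inf_{u_0\in\mathcal C_k}\mathcal N(u_0)=m. \tag{5}
$$

*Moreover, for every sufficiently small $M$ there is a radial state with $\|u_0\|^2=M$ and $E\le CM$ that collapses before time $\mu^{-1}\ln(1/M)+C$. So do all states in a $\Sigma$-neighborhood of it. Here $C$ depends only on $\lambda$.*

By Theorem 1, no state with $E\le CM$ collapses before $\mu^{-1}\ln(1/M)-C'$. The collapse time is therefore optimal up to an additive constant.

**Theorem 3 (density of collapse).** *Let $\eta>0$ and $k\ge k_0(\eta,\lambda)$. For every radial $u_0\in\Sigma$, of any size, there is a radial $\tilde u_0\in\mathcal C_k$ with*

$$
\|\tilde u_0-u_0\|_*^2\le(1+\eta)\,m/\Gamma_k .
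$$

**Theorem 4 (prescribed states).** *There is an absolute constant $C_*$ with the following property for $l\ge l_0(\lambda)$. Every state with $E\le LM$ and*

$$
\frac{C_*L^{5/2}}{R_l}<M\le\frac{m}{2\sqrt L\,\sum_{j<l}R_j} \tag{6}
$$

*collapses by time $t_l$.*

### B. Moments and the soliton barrier

Define

$$
I=\|xu\|^2,\qquad P=\operatorname{Im}\!\int\bar u\,x\cdot\nabla u,\qquad V=\tfrac12\|u\|_4^4,\qquad K=\tfrac12\|\nabla u\|^2-V .
$$

The virial and energy identities [9] give

$$
\dot I=2P,\qquad \dot P=2K-V-\lambda I,\qquad \dot K=-\lambda P. \tag{7}
$$

This is a linear system with source $V$. In particular, a solution continues as long as $V$ stays bounded.

We use the pseudoconformal combinations [9,13]

$$
A_f=\tfrac12\|J_fu\|^2-f^2V=f^2K-f\dot fP+\tfrac12\dot f^2I .
$$

They form a quadratic form in $f$, whose polarization on $p,q$ we call $A_{pq}$. Equations (2) and (7) give

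$$
\dot A_f=f\dot f\,V,\qquad \dot A_{pq}=\tfrac12(p\dot q+\dot pq)\,V. \tag{8}
$$

The original moments are recovered from

$$
K=\dot q^2A_p-2\dot q\dot pA_{pq}+\dot p^2A_q,\qquad \tfrac12I=q^2A_p-2qpA_{pq}+p^2A_q. \tag{9}
$$

For $u\ne0$ put $V_*=m^2/M$ and $\theta=(V/V_*)^{1/3}$. The sharp Gagliardo-Nirenberg inequality [14] states that

$$
\|\nabla u\|^2\ge3V_*\theta^2 .
$$

Equality holds for $RQ(Rx)$, which has $M=m/R$ and $V=V_*=mR$. Applying the inequality to $e^{-i\dot fr^2/2f}u$ and to $u$ gives

$$
2A_f\ge f^2V_*h(\theta),\qquad 2K\ge V_*h(\theta),\qquad h(\theta)=3\theta^2-2\theta^3. \tag{10}
$$

The first bound also holds when $f=0$. Note that $h(1)=1$, and that $h(\theta)\ge\theta^2$ for $\theta\le1$.

The quantity $D=2A_q-q^2V_*$ therefore obeys

$$
D\ge q^2V_*\,[h(\theta)-1],\qquad \dot D=2q\dot q\,(V-V_*). \tag{11}
$$

This yields a trapped version of the collapse criterion of Ref. [12].

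**Lemma 1.** *If $D<0$ and $V>V_*$ at some time in $[s_l,t_l)$, the solution collapses by time $t_l$.*

*Proof.* By Eq. (11), $V\ne V_*$ while $D<0$. Since $q\dot q\le0$, $D$ does not increase while $V>V_*$. Both conditions thus persist. If the solution reached $t_l$, we would have $D(t_l)=\dot q^2I\ge0$, a contradiction. ∎

The next lemma controls the passage through a focus below the barrier, in either time direction.

**Lemma 2.** *Suppose $\theta\le\theta_j<1$ on a subinterval of the $j$th cycle. On that subinterval $\ln A_q$ varies by at most $6\theta_j/(1-\theta_j)$, and*

$$
\int V\,dt\le C\,\theta_j^2R_j^{-1}\,(V_*\max A_q)^{1/2}. \tag{12}
$$

*Proof.* Put $y=2A_q/(q^2V_*)$, so that $y\ge h(\theta)\ge\theta^2$. On each half of the cycle $q^2$ is monotone, and Eq. (8) gives

$$
\frac{d\ln A_q}{d\ln q^2}=\frac{\theta^3}{y},\qquad
\frac{d\ln y}{d\ln q^2}=\frac{\theta^3}{y}-1\le\frac{\theta}{3-2\theta}-1\le-(1-\theta). \tag{13}
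$$

We may therefore use $y$ as the variable. The variation of $\ln A_q$ on each half is at most

$$
\frac1{1-\theta_j}\int_0^\infty\min(\theta_j^3,y^{3/2})\,\frac{dy}{y^2}=\frac{3\theta_j}{1-\theta_j}.
$$

Furthermore,

$$
V\le V_*\min\big\{\theta_j^3,\ (2A_q/q^2V_*)^{3/2}\big\}. \tag{14}
$$

Integrating this with $|q|\ge cR_j|t-t_j|$ proves Eq. (12). ∎

### C. Resonant growth

We prove Theorem 1, with constants depending on $\eta$ and $\lambda$. We may assume $u_0\neq0$. Note that $\mathcal N$ is small because $k$ is large, and that $E/V_*=\mathcal N^2/m^2$.

Let $\bar K$ be the first expression in Eq. (9) with $A_p,A_{pq},A_q$ frozen at $t=0$. At that time

$$
2A_{\alpha p+\beta q}\le(\alpha^2+\beta^2)E,\qquad V\le C\mathcal NE .
$$

Hence $2\bar K\le(\dot q^2+\dot p^2)E$, and $\theta(0)$ is small.

Suppose that, up to some time not exceeding $s_{k+1}$, we have on each cycle

$$
\theta<1,\qquad 2K\le(\dot q^2+\dot p^2+\eta R_j^2)E. \tag{15}
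$$

Equations (3) and (10) then give

$$
\theta^2\le\frac{\mathcal N^2}{m^2}\big[(1+\eta)R_j^2+CR_j^{-2}\big]\le1-\eta. \tag{16}
$$

We can thus apply Lemma 2 with $\theta_j\le\sqrt{1-\eta}$ and $\sum_{i\le j}\theta_i\le C\mathcal NR_j\le C$. It gives $A_q\le CE$, and $\int V\,dt\le C\mathcal NR_jE$ over the $j$th cycle.

By Eqs. (3) and (8), $|\dot A_{pq}|\le CV$ and $|\dot A_p|\le CR_j^{-2}V$. Summing over cycles, and using Lemma 2 for $A_q$, we find on the $j$th cycle

$$
\begin{aligned}
|A_q-A_q(0)|+|A_{pq}-A_{pq}(0)|&\le C\mathcal NR_jE,\\
|A_p-A_p(0)|&\le C\mathcal NE.
\end{aligned} \tag{17}
$$

Consequently $|K-\bar K|\le C\mathcal NR_j^2E$.

For small $\mathcal N$, this estimate and Eq. (16) strictly improve both assumptions in Eq. (15). By continuity they hold up to $s_{k+1}$, so $V$ is bounded and there is no collapse. Inserting Eq. (17) into the second identity of Eq. (9) gives Eq. (4). ∎

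The same proof gives Eq. (4) for repulsive interactions. There $V$ changes sign in $K$, $A_f$ and Eq. (8), the function $h$ becomes $3\theta^2+2\theta^3$, and $d\ln y/d\ln q^2\le-1$.

The instability of Eq. (2) is essential for an exponentially small threshold. If all its solutions are bounded, Eq. (8) gives $K(t)\le CE+C\int_0^tV$. Since $V\le C\sqrt M\|\nabla u\|^3$, a continuity argument then excludes collapse before time $c/\mathcal N$ for small $\mathcal N$.

### D. Collapse at the threshold

Theorem 1 gives the lower bound in Eq. (5). For the upper bound we place a contracting soliton just before a focus and follow it back to $t=0$. Fix a small $\eta>0$.

*Choice of the focus.* Given a large $k$, choose $l\le k$ to maximize $(1+\eta)^{-j}R_j$ over $0\le j\le k$. Comparison with $R_l/R_k\le Ce^{-c(k-l)}$ shows that $k-l\le C$, with $C$ independent of $\eta$. Hence

$$
R_l\ge(1-C\eta)\Gamma_k,\qquad R_j\le R_l/(1+\eta)\quad\text{for } j<l. \tag{18}
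$$

Fix $\tau$ with $\|xQ\|^2/m\tau^2\le\eta/4$. Let $R\ge BR_l$, where the large constant $B=B(\eta,\lambda)$ is chosen below. The remaining constants in this construction may depend on $\eta$ and $\lambda$, but not on $B$, $l$ or $R$.

Let $z$ be the solution of Eq. (1) with

$$
z(t_*)=RQ(Rx)\,e^{i\dot qr^2/2q},\qquad t_*=t_l-\tau R^{-2}.
$$

It has $M=m/R$ and $V_*=mR$. At $t_*$ we have $V=V_*$, $D=0$ and

$$
2A_q=mRq^2,\qquad 2A_{pq}=mRpq,\qquad 2A_p=mRp^2+\frac{\|xQ\|^2}{R^3q^2}.
$$

Here $|q|=\tau R_lR^{-2}(1+o(1))$ and $|p|=R_l^{-1}(1+o(1))$ as $R\to\infty$. With $E_0=mR/R_l^2$, it follows that at $t_*$

$$
2A_p\le(1+\eta/2)E_0,\qquad |A_{pq}|\le C/R,\qquad A_q\le CR_l^2/R^3. \tag{19}
$$

*Leaving the barrier.* The lens transformation [9]

$$
z=R\beta^{-3/2}e^{i\dot qr^2/2q}\,W(\xi,Rx/\beta),\qquad \beta=\frac{q}{q(t_*)},\qquad \xi=R^2\!\int_{t_*}^t\frac{dt'}{\beta^2}
$$

turns Eq. (1) into

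$$
iW_\xi=-\tfrac12\nabla^2W-\beta^{-1}|W|^2W,\qquad W(0)=Q .
$$

As $R\to\infty$, $\beta^{-1}\to1+\xi/\tau$ uniformly near $\xi=0$ and uniformly in $l$. By the local theory, $W$ converges in $C([-\sigma,\sigma];H^1)$ for small $\sigma$. The ratios

$$
\frac{V}{V_*}=\frac{\|W\|_4^4}{2m\beta^3},\qquad
\frac{D}{q^2V_*}=\frac{\|\nabla W\|^2}{m\beta^2}-\frac{\|W\|_4^4}{m\beta^3}-1
$$

converge with it.

The limiting solution is smooth, and $\partial_\xi|W|^2=0$ at $\xi=0$ because $Q$ is real. Thus $V/V_*$ crosses 1 with slope $3/\tau>0$. Equation (11), which also applies to the limiting trap-free problem, then gives $D<0$ for small $\xi$ of either sign.

Fix $\sigma$ accordingly, and let $t_\pm$ correspond to $\xi=\pm\sigma$. There is a $\delta=\delta(\tau)>0$ such that, for all large $R$,

$$
D(t_\pm)\le-\delta q^2V_*,\qquad V(t_-)<V_*,\qquad V(t_+)\ge(1+\delta)V_*. \tag{20}
$$

Also $t_+<t_l$, $t_+-t_-\le CR^{-2}$, and $V\le2V_*$ on $[t_-,t_+]$. Lemma 1 shows that $z$ collapses by time $t_l$.

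*Backward evolution.* On going back from $t_-$ to $s_l$, $q^2$ increases. By Eq. (13), $y$ decreases as long as $\theta<1$. Since $y(t_-)\le1-\delta$, we have $\theta^2\le1-\delta$ on all of $[s_l,t_-]$.

On the earlier cycles, suppose that

$$
\theta<1,\qquad 2K\le(1+\eta)R_j^2E_0. \tag{21}
$$

Equations (10) and (18) give

$$
\theta^2\le(1+\eta)R_j^2/R_l^2\le(1+\eta)^{-1}.
$$

So $\theta$ stays away from 1 and $\sum_j\theta_j\le C$, however many cycles there are.

Lemma 2 now gives $A_q\le CR_l^2/R^3$ throughout. It also gives $\int V\,dt\le CR_j/(R_lR)$ over the $j$th cycle. The interval $[t_-,t_*]$ contributes at most $C/R$. Summing and using Eqs. (8) and (19), we obtain

$$
A_q+|A_{pq}|+|A_p-A_p(t_*)|\le C/R\le CB^{-2}E_0. \tag{22}
$$

Equation (9) then yields $2K\le(1+\eta/2+CB^{-2})R_j^2E_0$. For large $B$ this strictly improves Eq. (21). The improved bound also holds at $s_l$, where the argument starts. Hence $z$ exists back to $t=0$.

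At $t=0$ we have $V\le CV_*R_l^{-3}=CE_0/R_l$. Therefore, for large $B$ and $l$,

$$
\|z(0)\|_\Sigma^2=2(A_p+A_q+V)\le(1+\eta)E_0,\qquad
\mathcal N(z(0))\le\frac{\sqrt{1+\eta}\;m}{R_l}. \tag{23}
$$

Together with Eq. (18), and since $\eta$ is arbitrary, this proves Eq. (5).

Now keep $\eta$ fixed and let a small $M$ be given. Put $R=m/M$ and take the largest $k$ with $B\Gamma_k\le R$. Then $R_l\asymp1/M$, so $E\le CM$ and $t_l\le\mu^{-1}\ln(1/M)+C$. The hypotheses of Lemma 1 at $t_+$ are open in $\Sigma$, so all nearby initial states collapse too. This completes the proof of Theorem 2. ∎

### E. Collapse near an arbitrary radial state

We prove Theorem 3. If $u_0\in\mathcal C_k$ there is nothing to show, so let its solution $u$ exist on $[0,t_l]$.

Choose a radial $b\in C_c^\infty(\mathbb R^3\setminus\{0\})$ close to $u(t_l)$ in $\Sigma$. This is possible because a point has zero capacity in 3d. We keep $l$ and $b$ fixed and let $R\to\infty$. Constants may now depend on $l$, $u$ and $b$.

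Let $v$ and $U$ be the solutions with

$$
v(t_+)=b,\qquad U(t_+)=b+z(t_+).
$$

Since $t_+\to t_l$, continuous dependence shows that $v$ stays as close to $u$ in $\Sigma$ as we wish on $[0,t_+]$. We show that $\tilde u_0=U(0)$ has the required properties.

*The initial perturbation is small.* Equation (14) and the bounds above give

$$
\|z\|_4^4\le C\min(R,\,R^{-5}|q|^{-3})\quad\text{on }[0,t_+].
$$

Hence

$$
\|z\|_{L^a_tL^4_x}\le CR^{1/4-2/a}\qquad\text{for } a>4/3. \tag{24}
$$

Put $\varrho=U-v-z$. Then $\varrho(t_+)=0$ and $i\varrho_t=H\varrho+F$, where

$$
|F|\le C(|v|^2+|z|^2+|\varrho|^2)|\varrho|+C(|v|^2|z|+|v||z|^2).
$$

By Eq. (24) with $a=8/5$ and $a=16/5$, the last term is $O(R^{-3/4})$ in $L^{8/5}_tL^{4/3}_x$.

We use the Strichartz estimate on bounded time intervals (Ref. [9], Sec. 2). For any $t'$ in the interval,

$$
\|\varrho\|_{L^\infty_tL^2_x}+\|\varrho\|_{L^{8/3}_tL^4_x}\le C\|\varrho(t')\|+C\|F\|_{L^{8/5}_tL^{4/3}_x}.
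$$

Suppose that on $[t,t_+]$ we have $\|\varrho\|_{L^8_tL^4_x}\le1$ and $\|\varrho\|_4^4\le R$. Then $V(U)\le CR$. Applying Eq. (7) to $U$ and to $z$ gives $\|\varrho\|_\Sigma^2\le CR$.

Split $[t,t_+]$ into a bounded number of intervals on which $v$, $z$ and $\varrho$ are small in $L^8_tL^4_x$. On each of them Hölder's inequality lets us absorb the first term of $F$. Thus

$$
\|\varrho\|_{L^\infty_tL^2_x}+\|\varrho\|_{L^{8/3}_tL^4_x}\le CR^{-3/4}.
$$

It follows that

$$
\|\varrho\|_4^4\le C\|\varrho\|\,\|\nabla\varrho\|^3\le CR^{3/4},\qquad
\|\varrho\|_{L^8_tL^4_x}^8\le\|\varrho\|_{L^\infty_tL^4_x}^{16/3}\|\varrho\|_{L^{8/3}_tL^4_x}^{8/3}\le C/R .
$$

Both assumptions improve, so $U$ exists on $[0,t_+]$. Moreover,

$$
\|\varrho(0)\|_*^2\le\|\varrho(0)\|\,\|\varrho(0)\|_\Sigma\le CR^{-1/4}.
$$

Therefore $\|U(0)-u_0\|_*$ exceeds $\|z(0)\|_*$ by an arbitrarily small amount. Equations (18) and (23), with a smaller $\eta$, give the asserted bound.

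*The background does not prevent collapse.* Suppose that $U$ exists on $[t_+,t_l]$. On this interval $|q|\le CR^{-2}$ and $|\dot q|\ge R_l/2$. Write $w=U-b$ and $V=V(U)$, keep $V_*=mR$, and define

$$
\mathcal D=\|J_qw\|^2-2q^2V-(1-\delta/2)\,q^2V_* .
$$

Since $\big|\|U\|_4-\|w\|_4\big|\le\|b\|_4$, Eq. (20) gives $\mathcal D<0$ and $V>V_*$ at $t_+$. We claim that both inequalities persist.

While $\mathcal D\le0$ and $V\ge V_*$, we have $\|J_qw\|^2\le3q^2V$. Let $f$ solve Eq. (2) with $f(t_+)=1$ and $\dot f(t_+)=0$. Then $f\dot f\le0$ on our interval, so $A_f(U)\le K(U(t_+))\le CR$. This gives $\|J_fw\|^2\le CV$. Since $fJ_q-qJ_f=-\dot q(t_+)x$, we obtain

$$
\|xw\|\le C|q|\sqrt V,\qquad \|\nabla w\|\le C\sqrt V. \tag{25}
$$

Let $S$ be the support of $b$, which avoids the origin. The radial inequality $r|w|\le C\|w\|^{1/2}\|\nabla w\|^{1/2}$ [15] and the bound $\|w\|\le C$ give $|w|\le CV^{1/4}$ on $S$. By Eq. (25),

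$$
\int_S(|w|+|w|^3)\,dx\le C|q|V^{3/4}. \tag{26}
$$

Now $\mathcal D=2A_q(U)-X-(1-\delta/2)q^2V_*$, where

$$
X=2\operatorname{Re}\langle J_q^2b,U\rangle-\|J_qb\|^2 .
$$

Using Eq. (1) and $\partial_tJ_q+i[H,J_q]=0$, we find

$$
\dot X=2\operatorname{Re}\langle iJ_q^2Hb,w\rangle+2\operatorname{Re}\langle J_q^2b,\,i|U|^2U\rangle .
$$

Here $J_q^2b=\dot q^2r^2b+O(|q|)$ is supported in $S$, and $\operatorname{Re}\langle r^2b,i|b|^2b\rangle=0$. Also $\big||U|^2U-|b|^2b\big|\le C(|w|+|w|^3)$. Equation (26) thus gives $|\dot X|\le C|q|V^{3/4}$. By Eq. (8),

$$
\dot{\mathcal D}\le-\delta|q\dot q|V+C|q|V^{3/4}\le0
$$

for large $R$, because $V\ge mR$. So $\mathcal D$ stays negative while $V\ge V_*$.

Suppose that $V$ returns to $V_*$ at some first time. The quantity $\|w\|^2+2\operatorname{Re}\langle b,w\rangle$ is conserved. By Eq. (25), $\langle b,w\rangle=O(R^{-3/2})$ both at that time and at $t_+$. Hence

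$$
\|w\|^2=(1+o(1))\,m/R,\qquad V(w)=(1+o(1))\,V_* .
$$

The Gagliardo-Nirenberg inequality gives $\|J_qw\|^2\ge(3-o(1))q^2V_*$. Then $\mathcal D\ge(\delta/2-o(1))q^2V_*\ge0$, a contradiction. This proves the claim.

It follows that $\mathcal D(t_l)<0$. But $q(t_l)=0$, so $\mathcal D(t_l)=\|J_qw\|^2\ge0$. Hence $U$ collapses by time $t_l$. ∎

### F. Prescribed initial states

We prove Theorem 4. The upper bound in Eq. (6) gives $\mathcal N\sum_{j<l}R_j\le m/2$. Thus Theorem 1 applies with $\eta=1/2$ and $k=l-1$.

For large $l$, Eq. (16) allows $\theta_j\le2^{-1/2}$ and $\sum_{j<l}\theta_j\le1$. Lemma 2 and Eq. (17) then give $A_q,A_p\le C_0E$ at $s_l$, with $C_0$ absolute. At that time $\theta<1$, so the form $A_f$ is nonnegative by Eq. (10). Therefore

$$
A_{\alpha p+\beta q}(s_l)\le2C_0E(\alpha^2+\beta^2).
$$

Suppose that the solution reaches $t_l$. Fix $t\in[t_l-R_l^{-2},t_l)$ and put $g=p(t)q-q(t)p$, so that $g(t)=0$ and $\dot g(t)=1$.

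On $[s_l,t]$ the ratio $g/q$ is monotone, because the Wronskian is constant. Both $|g/q|$ and $|q|$ therefore decrease there, and so does $|g|$. By Eq. (8),

$$
I(t)=2A_g(t)\le2A_g(s_l)\le20\,C_0E/R_l^2 .
$$

We used $|q(t)|\le1/R_l$ and $|p(t)|\le2/R_l$.

At least half of $M$ lies within the radius $(2I/M)^{1/2}$. The Cauchy-Schwarz inequality thus gives $V\ge cM^{7/2}I^{-3/2}$, the bound behind Lushnikov's collapse criterion [16]. Since $A_q(t_l)\ge0$,

$$
C_0E\ge\int_{t_l-R_l^{-2}}^{t_l}|q\dot q|\,V\,dt\ge c\,R_lM^{7/2}E^{-3/2},
$$

with $c$ absolute. Hence $R_lM\le C_*L^{5/2}$, which contradicts Eq. (6). ∎

In the first instability zone, $R_l/\sum_{j<l}R_j\to\kappa-1$, where $\kappa$ is the modulus of the growing Floquet multiplier. The windows in Eq. (6) are then nonempty for all large $l$ once $\kappa>1+2C_*L^3/m$.

Such modulations exist. Alternating $\lambda=1$ for a time $\pi/2$ with $\lambda=\kappa^2$ for a time $\pi/2\kappa$ gives the multipliers $-\kappa$ and $-1/\kappa$. Smoothing the steps changes them arbitrarily little.

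When $\lambda(0)=1$, the Gaussian ground state has $E=3M$. The weakly interacting ground states that bifurcate from it have $E\le4M$. Under a sufficiently strong drive, the ground state itself therefore collapses for particle numbers in a sequence of windows accumulating at zero.

## III. CONCLUSION AND FUTURE CHALLENGES

The 3d moment equations do not close, but the sharp Gagliardo-Nirenberg inequality controls the extra term up to the soliton barrier. This turns the resonance proposed in Ref. [8] into the growth law (4). It also answers the question raised there about destabilization. For attractive interactions the collapse threshold tends to zero as $m/\Gamma_k$, in every instability zone. No radial state, however large, is farther than this from collapse, to leading order and in the squared critical norm.

Several problems remain open:

- For weak modulation, Theorem 2 produces open sets of collapsing states but does not decide the fate of the ground state. Theorem 4 decides it only for strong modulation, and its constant is crude.
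- The perturbations in Theorem 3 are small in the critical norm but not in energy. We do not know whether collapse is dense in $\Sigma$.
- Spherical symmetry of the background enters the proof of Theorem 3 only through Eq. (26). Recent work on collapse without symmetry in the untrapped equation [17] may help to remove it.
- In a cigar-shaped trap the axes generally focus at different times, and the threshold may behave differently.

All our statements concern the GP equation, which omits the atom losses present in a real collapse. Within this description, the results suggest an experiment in a resonantly modulated spherical trap. The earliest collapse time over initial states with bounded $E/M$ should grow linearly with $\ln(1/M)$, with slope $1/\mu$.
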